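# Finite quasi-quantum groups of rank two: a proof without case analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Liu, Yang and Ye classified the finite-dimensional connected coradically graded pointed Majid algebras of rank two. The hard step is generation in degree one. The existing proofs obtain it from Heckenberger's classification of arithmetic root systems and Angiono's presentation of Nichols algebras. We give a short proof that uses neither. Its main ingredient is that every quantum symmetrizer generates the unit ideal in the crossed product of a Clifford algebra with the infinite braid group. The argument also reproves Angiono's generation theorem in every rank.

## 1. The theorem, previous proofs, and what is new

The field $k$ is algebraically closed of characteristic zero. Fix primitive roots of unity $\zeta_t$ with $\zeta_{st}^s=\zeta_t$. A *Majid algebra* is a coquasi-Hopf algebra. It is *genuine* if it is not twist equivalent to a Hopf algebra.

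### 1.1. The classification theorem

Let $m\mid e\mid n$ be positive integers, and put
$$G=\langle g_1\rangle\times\langle g_2\rangle=\mathbb Z_{me}\times\mathbb Z_{n^2},\qquad \Gamma=G/\langle g_1^m,g_2^n\rangle=\mathbb Z_m\times\mathbb Z_n .$$
Write $(u,v)$ for $g_1^ug_2^v$ and for its image in $\Gamma$. For $a\in\mathbb Z_m$ and $b,d\in\mathbb Z_n$, define characters
$$\psi_1(u,v)=\zeta_m^{au}\zeta_n^{bv},\qquad \psi_2(u,v)=\zeta_n^{dv}.$$
They give a 3-cocycle on $\Gamma$:
$$\Phi_{a,b,d}\big(g,(u,v),(u',v')\big)=\psi_1(g)^{\lfloor (u+u')/m\rfloor}\psi_2(g)^{\lfloor (v+v')/n\rfloor},$$
where $0\le u,u'<m$ and $0\le v,v'<n$. When $n\mid be$, they also give a well-defined 2-cochain on $G$:
$$J_{a,b,d}\big(g,(u,v)\big)=\psi_1(g)^{\lfloor u/m\rfloor}\psi_2(g)^{\lfloor v/n\rfloor}.$$

A *datum* is a Yetter–Drinfeld module $V=kX_1\oplus kX_2$ over $G$ with
$$\deg X_i=h_i=(u_i,v_i),\qquad g_1X_i=\zeta_{me}^{x_{1i}}X_i,\qquad g_2X_i=\zeta_{n^2}^{x_{2i}}X_i,$$
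such that $h_1,h_2$ generate $G$ and the Nichols algebra $\mathcal B(V)$ is finite-dimensional. Write $g_1=h_1^{s_1}h_2^{s_2}$ and $g_2=h_1^{t_1}h_2^{t_2}$. The datum is of *Majid type* if
$$x_{22}v_1\equiv x_{21}v_2\pmod n,\qquad x_{11}s_1+x_{12}s_2\equiv0\pmod{e/m}.\tag{1}$$
Its parameters $(a,b,d)\in\mathbb Z_m\times\mathbb Z_n\times\mathbb Z_n$ are then
$$a=\tfrac me(x_{11}s_1+x_{12}s_2),\quad b=\tfrac ne(x_{11}t_1+x_{12}t_2),\quad d=x_{21}t_1+x_{22}t_2.\tag{2}$$

**Theorem A.**

1. If $V$ is of Majid type and $J=J_{a,b,d}$, then the twist $\mathcal B(V)^J$ descends to a Nichols algebra over $(k\Gamma,\Phi_{a,b,d})$. Its bosonization $\mathbb M(V,G)=\mathcal B(V)^J\#k\Gamma$ is a finite-dimensional connected coradically graded pointed Majid algebra of rank two.
2. Let $\mathbb M$ be any such Majid algebra. Its group of group-likes is $\mathbb Z_m\times\mathbb Z_n$ for some $m\mid n$. Normalize its associator, by a cochain twist, to be some $\Phi_{a,b,d}$. Then $\mathbb M\cong\mathbb M(V,G)$ for a datum $V$ of Majid type. Any $e$ with $m\mid e\mid n$ and $n\mid be$ can be used, in particular $e=n$.
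3. $\mathbb M(V,G)$ is genuine if and only if $(a,\ b\bmod m,\ d)\ne(0,0,0)$.

This is the main theorem of [HLYY, §5.5], where the normalization of the associator is a standing assumption. One correction is needed. The arXiv version always takes $e=m$ and reduces $b$ modulo $m$. This is harmless if $m=1$ or $m=n$, but Section 7 shows that it fails for $\mathbb Z_2\times\mathbb Z_4$. Letting $e$ vary covers both the original construction and the missing cases. I claim no priority for the correction: as I recall, the journal version uses $e=n$, though I have not checked its statement.

### 1.2. Generation in degree one

Let $Q$ be a free abelian group with basis $\alpha_1,\dots,\alpha_\theta$ and a bicharacter $\chi$. Tensor products of $Q$-graded algebras carry the product
$$(a\otimes b)(a'\otimes b')=\chi(|b|,|a'|)\,aa'\otimes bb'.$$
A *pre-Nichols algebra* for these data is a $Q$-graded algebra $R$, generated by nonzero elements $x_i$ of degree $\alpha_i$, with an algebra map $\Delta:R\to R\otimes R$ making every $x_i$ primitive. It is a braided Hopf algebra and maps onto the Nichols algebra of $\bigoplus kx_i$.

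**Theorem B** (Angiono [An]). *Every finite-dimensional pre-Nichols algebra in this sense is a Nichols algebra.*

### 1.3. Previous proofs

The proof in [HLYY] transports the 29 families of defining relations in [An, Theorem 3.1] to the twisted setting. It then reuses Angiono's analysis of these relations, which depends on Heckenberger's classification [H2]. The same authors later treated higher ranks [HLYY2, HLYY3].

The shortest route I know is that of Angiono and Galindo [AG]. They reduce the twisted generation problem to Angiono's theorem by the FRT construction and then quote that theorem. The survey [An2] likewise derives generation from the presentation. Xiong [X] gives a conceptual criterion when the twist acts trivially on the defining relations, but uses the presentation for general diagonal braidings.

### 1.4. What is new

We prove Theorem A, **including Theorem B**, without root systems, PBW bases, a presentation, or any classification of Nichols algebras. The new steps are:

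- a nonvanishing lemma for quantum symmetrizers (Section 3);
- a uniform deduction of the quantum Serre relations from that lemma (Section 4). These relations were previously obtained using Heckenberger's lists; see [AGI] and [An, §4].

Reflections then determine the top degree of a finite-dimensional pre-Nichols algebra, and this proves Theorem B (Section 5).

Several ideas are borrowed. The operator model of a reflection is Heckenberger's [H1]. Reflecting pre-Nichols algebras to prove generation appears, for Cartan type, in [HS]. Passing to a larger group to trivialize the associator goes back to Etingof and Gelaki [EG] and is the strategy of [HLYY]. We prove the versions we need.

## 2. Standard facts

All $\mathbb N$-graded braided Hopf algebras below have degree-zero part $k$. Besides elementary homological algebra, we use the following background.

**(F1) Nichols algebras** [AS, HS]. Let $\mathbb B_n$ be the braid group. The quantum symmetrizer $S_n\in k\mathbb B_n$ is the sum of the positive reduced lifts of all permutations. For an ordinary or twisted Yetter–Drinfeld module $U$, one has $\mathcal B(U)=T(U)/\bigoplus_n\ker S_n$.

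The coproduct components and the antipode of $T(U)$ are given by universal elements $\Delta_{i,j}\in k\mathbb B_{i+j}$ and $\gamma_n\in k\mathbb B_n$. The Hopf algebra axioms already hold in these group algebras. Moreover
$$S_{i+j}=(S_i\otimes S_j)\Delta_{i,j}=\mathrm{Sh}_{i,j}(S_i\otimes S_j),\tag{3}$$
where $\mathrm{Sh}_{i,j}$ is the sum of the lifts of the shuffles.

In a graded braided Hopf algebra $P$, the product $P_1^{\otimes n}\to P_n$ followed by the iterated coproduct $P_n\to P_1^{\otimes n}$ is $S_n$. In particular, if $P_1$ generates $P$, then $P$ maps onto $\mathcal B(P_1)$. One has $P=\mathcal B(P_1)$ exactly when $P_1$ generates $P$ and contains all its primitive elements. For finite-dimensional $P$, duality interchanges these two conditions.

**(F2) Radford's theorem** [R, M]. Let $\pi:\widetilde H\to H$ be a Hopf algebra projection onto a Hopf subalgebra with bijective antipode. Then the subalgebra $\{r:(\mathrm{id}\otimes\pi)\Delta r=r\otimes1\}$ is a Hopf algebra in ${}^H_H\mathcal{YD}$, with the adjoint action and the coaction $(\pi\otimes\mathrm{id})\Delta$.

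The next three facts underlie the statement of Theorem A. Write $\mathcal{YD}_\Gamma^\Phi$ for the category of Yetter–Drinfeld modules over $(k\Gamma,\Phi)$.

**(F3) Bosonization** [AP]. The finite-dimensional coradically graded pointed Majid algebras with coradical $(k\Gamma,\Phi)$ are the bosonizations $R\#k\Gamma$. Here $R$ is a finite-dimensional graded Hopf algebra in $\mathcal{YD}_\Gamma^\Phi$ whose space of primitive elements is $R_1$. The *rank* is $\dim R_1$, and *connected* means that the $\Gamma$-degrees occurring in $R_1$ generate $\Gamma$.

**(F4) Twisting** [DPR]. A normalized 2-cochain $J$ on an abelian group $G$ gives a braided equivalence $X\mapsto X^J$ from $\mathcal{YD}_G$ to $\mathcal{YD}_G^{\mathrm dJ}$, where
$$\mathrm dJ(f,g,h)=\frac{J(g,h)J(f,gh)}{J(fg,h)J(f,g)}.$$
It keeps the graded space and multiplies the action of $g$ on $X_h$ by $J(g,h)/J(h,g)$. Its tensor structure multiplies $X_g\otimes X'_h$ by $J(g,h)$.

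**(F5) Cohomology** [HLY, Proposition 3.9]. For $m\mid n$, the cocycles $\Phi_{a,b,d}$ with $0\le b<m$ represent each class of $H^3(\mathbb Z_m\times\mathbb Z_n,k^\times)$ exactly once.

The class of $\Phi_{a,b,d}$ depends on $b$ only modulo $m$. Indeed, $\Phi_{0,m,0}$ is the coboundary of $((u,v),(u',v'))\mapsto\zeta_n^{-vu'}$, with $0\le u'<m$.

Finally, every braided Hopf algebra with antipode $\gamma$ satisfies
$$\Delta(a)(b\otimes1)=\Delta(ab_{(1)})\,(1\otimes\gamma b_{(2)}),\tag{4}$$
because $\Delta(b_{(1)})(1\otimes\gamma b_{(2)})=b\otimes1$. This is the identity behind the uniqueness of integrals.

## 3. Symmetrizers do not vanish

Let $\mathbb B_r$ act on the exterior algebra $\bigwedge k^r$ by permuting the basis $e_1,\dots,e_r$. For $r\ge n$, regard $S_n$ as an element of $k\mathbb B_r$ on the first $n$ strands.

**Lemma 1.** *For every $n$ there is $r\ge n$ such that $S_n$ is nonzero on $P\otimes\bigwedge k^r$ for every nonzero $k\mathbb B_r$-module $P$.*

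*Proof.* Let $\mathrm{Cl}_r$ be the Clifford algebra on $\xi_i,\eta_i$ ($i\le r$), with relations
$$\xi_i\xi_j+\xi_j\xi_i=\eta_i\eta_j+\eta_j\eta_i=0,\qquad \eta_i\xi_j+\xi_j\eta_i=\delta_{ij}.$$
Let $\mathcal A_r=\mathrm{Cl}_r\rtimes\mathbb B_r$, where braids permute the indices, and let $\mathcal A=\bigcup_r\mathcal A_r$. Exterior multiplication and contraction make $P\otimes\bigwedge k^r$ an $\mathcal A_r$-module.

It suffices to show that $S_n$ generates the unit two-sided ideal of $\mathcal A$, since an identity $1=\sum_t p_tS_np'_t$ lies in some $\mathcal A_r$. We use induction, starting from $S_1=1$. Assume the claim for $n$, and work modulo the ideal generated by $S_{n+1}$. Put $\Sigma=S_n\otimes S_n\in k\mathbb B_{2n}$. We first show that $\Sigma\equiv0$.

Let $c\in\mathbb B_{2n}$ be the braiding of two blocks of $n$ strands. In the tensor algebra, the component of (4) from bidegree $(n,n)$ to bidegree $(n,n)$ is
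$$c=\sum_{j=0}^n(\Delta_{n,j}\otimes\gamma_{n-j})(1_n\otimes\Delta_{j,n-j}).$$
Multiply on the left by $\Sigma$. By (3), the $j$-th term becomes
$$(1_n\otimes\mathrm{Sh}_{j,n-j})\,(S_{n+j}\otimes S_{n-j}\gamma_{n-j})\,(1_n\otimes\Delta_{j,n-j}).$$
For $j\ge1$ this is $\equiv0$, since $S_{n+j}$ is a multiple of $S_{n+1}$. Hence
$$\Sigma c\equiv\Sigma(1_n\otimes\gamma_n).\tag{5}$$

Put
$$D=\xi_1+\dots+\xi_n,\qquad D'=\xi_{n+1}+\dots+\xi_{2n},\qquad E=\eta_1+\dots+\eta_n.$$
These commute with $\mathbb B_n\times\mathbb B_n$, and $cD=D'c$. Since $D$ commutes with the right side of (5),
$$D\Sigma c\equiv\Sigma cD=D'\Sigma c.$$
As $c$ is invertible, $(D-D')\Sigma\equiv0$. The anticommutator of $E$ and $D-D'$ is $n$, so
$$n\Sigma=E(D-D')\Sigma+(D-D')\Sigma E\equiv0.$$
Thus $\Sigma\equiv0$.

By induction, $1=\sum_tp_tS_np'_t$ in some $\mathcal A_r$. Let $S'_n$ be the copy of $S_n$ on strands $r+1,\dots,r+n$. It commutes with $\mathcal A_r$, and $S_nS'_n$ is conjugate to $\Sigma$ by a braid. Therefore
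$$S'_n=\sum_tp_t\,S_nS'_n\,p'_t\equiv0.$$
But $S'_n$ is conjugate to $S_n$, so $1\equiv0$. ∎

## 4. The Serre relations

Let $R$ be a finite-dimensional pre-Nichols algebra. Fix $i$, and write $x=x_i$, $\alpha=\alpha_i$ and $q=\chi(\alpha,\alpha)$. Put $(s)_q=1+q+\dots+q^{s-1}$.

Suppose $z\ne0$ is homogeneous and primitive, and put $p=\chi(|z|,|z|)$. Then $\Delta(z^s)$ has the component $(s)_p\,z\otimes z^{s-1}$. Since $z$ is nilpotent, $p$ is a root of unity different from $1$.

Thus $q$ has finite order $N\ge2$, and $x^{N-1}\ne0$. By the $q$-binomial formula, $x^N$ is primitive. Its self-braiding is $1$, so $x^N=0$. Hence $x$ generates the subalgebra $A=k[x]/(x^N)$.

Let $\pi:R\to A$ be the Hopf projection killing the other generators, and put $\rho=(\pi\otimes\mathrm{id})\Delta$. Define $\partial:R\to R$ by $\rho(r)=1\otimes r+x\otimes\partial r+\cdots$. Multiplicativity and coassociativity of $\Delta$ give
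$$\partial(ab)=\partial(a)b+\chi(|a|,\alpha)\,a\,\partial(b),\tag{6}$$
$$\Delta\partial=(\partial\otimes\mathrm{id})\Delta,\qquad \rho\partial=(\partial\otimes\mathrm{id})\rho.\tag{7}$$
Since $\partial x^s=(s)_qx^{s-1}$, comparing coefficients in the last identity gives
$$\rho(r)=\sum_{s<N}\frac{x^s\otimes\partial^sr}{(s)_q!},\qquad\partial^N=0.\tag{8}$$

Put $(\operatorname{ad}x)r=xr-\chi(\alpha,|r|)rx$. The two summands are $q$-commuting operators, so $(\operatorname{ad}x)^N=0$.

Fix $j\ne i$, and put $y_s=(\operatorname{ad}x)^sx_j$ and $\tilde q=\chi(\alpha,\alpha_j)\chi(\alpha_j,\alpha)$. By (6), $\partial y_s=c_sy_{s-1}$, where $c_0=0$ and $c_{s+1}=qc_s+1-q^{2s}\tilde q$. Thus
$$\partial y_s=c_sy_{s-1},\qquad c_s=(s)_q(1-q^{s-1}\tilde q).\tag{9}$$
Induction on $s$ also gives $(\mathrm{id}\otimes\pi)\Delta y_s=y_s\otimes1$. As $y_s$ has degree one in $x_j$, it follows that
$$\Delta y_s=y_s\otimes1+\rho(y_s).\tag{10}$$

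Let $\nu=\nu_j$ be the least $s\ge0$ with $c_{s+1}=0$. Then $\nu\le N-1$, and $y_0,\dots,y_\nu$ are nonzero by (9). The integers $N$ and $\nu_j$ depend only on $\chi$, the basis and $i$.

**Proposition 2.** $y_{\nu+1}=0$.

*Proof.* Suppose not. Then $\nu\le N-2$ and $q^\nu\tilde q=1$. So $c_s\ne0$ for $\nu+1<s<N$, and all of $y_0,\dots,y_{N-1}$ are nonzero. Put
$$Z=\operatorname{span}(y_0,\dots,y_{N-1}),\qquad Y'=\operatorname{span}(y_{\nu+1},\dots,y_{N-1}),\qquad Y=Z/Y'.$$
We will see that, in cohomology, $Y'$ behaves as an odd copy of $Y$. This will contradict Lemma 1.

*A symmetrizer vanishes.* Regard $Q$-graded spaces as Yetter–Drinfeld modules over $kQ$ through $\chi$. Apply (F2) to $R\#kQ\to H=A\#kQ$. The coinvariants form a finite-dimensional Hopf algebra $K\subseteq R$ in ${}^H_H\mathcal{YD}$. It is graded by the total degree in the generators other than $x$, with $K_0=k$ and $Z\subseteq K_1$.

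The spaces $Z$ and $Y'$ are $Q$-graded and stable under $\operatorname{ad}x$ and $\partial$. By (8), they are subobjects in ${}^H_H\mathcal{YD}$. Choose $n$ with $K_n=0$. By (F1), $S_n$ vanishes on $Z^{\otimes n}$.

Take $r$ from Lemma 1. The braid group preserves the filtration of $Z^{\otimes r}$ induced by $Y'\subset Z$. Hence $S_n$ vanishes on the associated graded object
$$W=(Y\oplus Y')^{\otimes r}=\bigoplus_{I\subseteq\{1,\dots,r\}}W_I .$$
Here $W_I$ has $Y'$ in the positions of $I$ and $Y$ elsewhere.

*Free modules.* The element $x$ acts on tensor products through $x\otimes1+g\otimes x$, where $g\in H$ is the group-like corresponding to $\alpha$. Braids act $H$-linearly, hence $A$-linearly.

Put $\mathsf E^p(X)=\operatorname{Ext}_A^p(k,X)$. For $p\ge1$, this is $\ker x^{N-1}/\operatorname{im}x$ when $p$ is odd, and $\ker x/\operatorname{im}x^{N-1}$ when $p$ is even. For finite-dimensional $X$, it therefore vanishes exactly when $X$ is free. We need two observations.

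- For finite-dimensional $H$-modules $X,X'$, the $A$-module $X\otimes Z\otimes X'$ is free. Indeed, $x^{N-1}$ is injective on $X\otimes y_0\otimes X'$, as the component in $X\otimes y_{N-1}\otimes X'$ shows. So the rank of $x^{N-1}$ is at least $1/N$ of the dimension, and all Jordan blocks of $x$ have size $N$.
- The $A$-module $Y^{\otimes r}$ is not free. With $y_s$ in degree $s$, its Hilbert series is $(1+t+\dots+t^\nu)^r$. This is nonzero at $t=q$, whereas the Hilbert series of a free graded $A$-module vanishes there.

In particular, $P=\mathsf E^1(Y^{\otimes r})$ is a nonzero $k\mathbb B_r$-module.

*The exterior algebra appears.* For $l\notin I$, insert $0\to Y'\to Z\to Y\to0$ in position $l$ of $W_I$. The middle term is free, so the connecting map
$$\delta_l:\mathsf E^p(W_I)\longrightarrow\mathsf E^{p+1}(W_{I\cup\{l\}})$$
is an isomorphism for $p\ge1$.

Connecting maps in two different positions anticommute, as in any $3\times3$ diagram of short exact sequences [CE, III.4]. By naturality of the braiding, a braid $\beta$ with permutation $\bar\beta$ carries the sequence for $(I,l)$ to the sequence for $(\bar\beta I,\bar\beta l)$. Thus $\beta\delta_l=\delta_{\bar\beta l}\beta$. It follows that
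$$P\otimes\bigwedge k^r\longrightarrow\bigoplus_I\mathsf E^{|I|+1}(W_I),\qquad f\otimes e_{l_1}\wedge\dots\wedge e_{l_s}\longmapsto\delta_{l_1}\cdots\delta_{l_s}f$$
is an isomorphism of $\mathbb B_r$-modules.

The right side is a submodule of $\mathsf E^*(W)$, on which $S_n$ acts as zero. This contradicts Lemma 1. ∎

## 5. Reflections and the proof of Theorem B

Keep the notation of Section 4.

**Proposition 3.** *There is a pre-Nichols algebra $R'$ for the bicharacter $\chi'(\lambda,\mu)=\chi(\mu,\lambda)^{-1}$ and the basis consisting of $-\alpha$ and the $\alpha_j+\nu_j\alpha$ ($j\ne i$), such that*
$$\dim R'_\lambda=\dim R_{\lambda+(N-1)\alpha}\qquad(\lambda\in Q).\tag{11}$$

*Proof.* Let $C\subseteq R$ be the subalgebra generated by all $(\operatorname{ad}x)^sx_j$ with $j\ne i$. It is stable under the skew derivations $\operatorname{ad}x$ and $\partial$. Stability under $\operatorname{ad}x$ shows that each element of $R$ can be written $\sum_{s<N}r_sx^s$ with $r_s\in C$. This expression is unique. Indeed, $C$ consists of coinvariants, so applying $(\mathrm{id}\otimes\pi)\Delta$ recovers the last nonzero $r_s$ as the coefficient of the highest power of $x$ in the second factor.

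*The algebra.* Write $L_r$ for left multiplication by $r$. Let $R'\subseteq\operatorname{End}R$ be the graded subalgebra generated by $\partial$ and the $L_r$ with $r\in C$. We have
$$\partial L_r=L_{\partial r}+\chi(|r|,\alpha)L_r\partial,\qquad\partial^N=0.\tag{12}$$
So each element of $R'$ can be written $\sum_{s<N}L_{r_s}\partial^s$. Evaluation on $1,x,\dots,x^{N-1}$ shows that this expression is unique. As $|\partial|=-\alpha$, this proves (11). It also shows that (12) and the multiplication of $C$ are defining relations for $R'$.

Put $w_j=(\operatorname{ad}x)^{\nu_j}x_j$. Proposition 2 says that
$$xw_j=\chi(\alpha,|w_j|)\,w_jx.\tag{13}$$
By (9), the nonzero generators of $C$ are therefore multiples of the elements $\partial^sw_j$. By (12), $R'$ is generated by $\partial$ and the $L_{w_j}$. Their degrees form the stated basis.

*The coproduct.* The operator $\partial\otimes\mathrm{id}$ satisfies the Leibniz rule (6) on the algebra $R\otimes R$. By (7), the assignments
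$$L_r\mapsto L_{\Delta r},\qquad\partial\mapsto\partial\otimes\mathrm{id}$$
respect (12). They define an algebra map $\Delta':R'\to\operatorname{End}(R\otimes R)$.

We compute $\Delta'$ in new coordinates. Put $[b,a]=\rho(b)(a\otimes1)$. This equals $\chi(|b|,|a|)\,a\otimes b$ plus terms whose second factor has lower degree. So $b\otimes a\mapsto[b,a]$ is a linear automorphism of $R\otimes R$. The Leibniz rule and (7) give
$$(\partial\otimes\mathrm{id})[b,a]=[\partial b,a]+\chi(|b|,\alpha)[b,\partial a].$$

Let $w=w_j$. By (13), every homogeneous $z\in A\otimes R$ satisfies $z(w\otimes1)=\chi(|z|,|w|)(w\otimes1)z$. Together with (10), this gives
$$\Delta(w)[b,a]=[wb,a]+\chi(|b|,|w|)^{-1}[b,wa].$$

The $\chi'$-twisted tensor product $R'\otimes R'$ acts faithfully on $R\otimes R$ by
$$(u\otimes v)[b,a]=\chi'(|v|,|b|)\,[ub,va].$$
The two formulas above say that $\Delta'(u)=u\otimes1+1\otimes u$ for each generator $u=\partial,L_{w_j}$. Hence $\Delta'$ is an algebra map $R'\to R'\otimes R'$ making the generators primitive. ∎

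**Proof of Theorem B.** Let $B$ be the Nichols quotient of $R$. Fix once and for all the homomorphism $\ell:Q\to\mathbb Z$ with $\ell(\alpha_i)=1$ for all $i$. For a nonzero finite-dimensional $Q$-graded space $X$, put
$$\operatorname{top}X=\max\{\ell(\lambda):X_\lambda\ne0\}.$$

Both $R$ and $B$ are finite-dimensional pre-Nichols algebras for the same data. As long as some current basis vector $\alpha$ has $\ell(\alpha)>0$, apply Proposition 3 to both algebras at $\alpha$. The new algebras again have the same data. By (11), both tops drop by the same positive integer $(N-1)\ell(\alpha)$.

Tops are nonnegative, because the unit has degree zero. So the process stops. At that point $\ell\le0$ on every basis vector, and both tops are zero. Therefore the original algebras satisfy
$$\operatorname{top}R=\operatorname{top}B=:t.$$

Choose a homogeneous $b\in R$ of total degree $t$ with nonzero image in $B$. Suppose the kernel of $R\to B$ is nonzero. Choose a nonzero homogeneous $a$ in it, of maximal total degree $p\le t$. The product of $a$ with any element of positive degree is zero, so (4) becomes
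$$\Delta(a)(b\otimes1)=\Delta(a)(1\otimes\gamma b).$$
In bidegree $(t,p)$, the left side is $\chi(|a|,|b|)\,b\otimes a$. The right side is zero if $p<t$, and is $a\otimes\gamma b$ if $p=t$. Projecting the first factor to $B$ kills the right side but not the left. This contradiction proves $R=B$. ∎

## 6. Proof of Theorem A

### Step 1. Descent from $G$ to $\Gamma$

Fix $(a,b,d)$ with $n\mid be$, and write $J=J_{a,b,d}$ and $\Phi=\Phi_{a,b,d}$. Since $J$ is multiplicative in its first variable,
$$\mathrm dJ(f,g,h)=\frac{J(f,gh)}{J(f,g)J(f,h)}.$$
By the definitions, this is the pullback of $\Phi$ to $G$.

Call $X\in\mathcal{YD}_G$ *admissible* if $g_1^m$ and $g_2^n$ act on each $X_h$ by $\psi_1(h)$ and $\psi_2(h)$ respectively. Admissible objects are closed under sums, tensor products and subquotients. We have
$$J(h,g_1^m)=\psi_1(h),\qquad J(h,g_2^n)=\psi_2(h),\qquad J(g_1^m,h)=J(g_2^n,h)=1.$$
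By (F4), $X$ is admissible exactly when $g_1^m$ and $g_2^n$ act trivially on $X^J$.

All structure constants of $\mathcal{YD}_G^{\mathrm dJ}$ come from the normalized cocycle $\Phi$ on $\Gamma$. So, for admissible $X$, the action on $X^J$ factors through $\Gamma$, and pushing the grading to $\Gamma$ gives an object $F(X)\in\mathcal{YD}_\Gamma^\Phi$. The functor $F$ is braided monoidal and leaves the underlying vector spaces unchanged. It therefore intertwines the symmetrizers, and
$$F(T(X))\cong T(F(X)),\qquad F(\mathcal B(X))\cong\mathcal B(F(X)).\tag{14}$$

Every $U\in\mathcal{YD}_\Gamma^\Phi$ has the form $F(X)$: lift its degrees to $G$, let $G$ act through $\Gamma$, and twist by $J^{-1}$. Since $G$ is finite abelian, $X$ is a sum of one-dimensional objects, and hence so is $U$. Applying the construction to these summands separately, we may choose the lift of each summand's degree freely.

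### Step 2. The congruences

*A datum $V$ is admissible for $(a,b,d)$ if and only if (1) and (2) hold.*

Admissibility means
$$\psi_1(h_i)=\zeta_e^{x_{1i}},\qquad dv_i\equiv x_{2i}\pmod n\qquad(i=1,2).$$

The elements $h_1,h_2$ generate $G/G^e\cong\mathbb Z_e^2$, so they form a basis of it. Hence exactly one character of $G$ takes the values $\zeta_e^{x_{1i}}$ on the $h_i$. Its values on $g_1$ and $g_2$ are $\zeta_e^{x_{11}s_1+x_{12}s_2}$ and $\zeta_e^{x_{11}t_1+x_{12}t_2}$. It equals $\psi_1$ exactly when the second congruence in (1) holds and $a,b$ are given by (2). Note that (2) implies $n\mid be$.

Next, $v_1t_1+v_2t_2\equiv1\pmod n$. So the equations $dv_i\equiv x_{2i}$ force the value of $d$ in (2), and they imply the first congruence in (1). Conversely, that congruence gives
$$(x_{21}t_1+x_{22}t_2)v_i\equiv x_{2i}(v_1t_1+v_2t_2)\equiv x_{2i}\pmod n.$$

### Step 3. Generation in the twisted category

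*A finite-dimensional graded Hopf algebra $P$ in $\mathcal{YD}_\Gamma^\Phi$ that is generated by $P_1$ equals $\mathcal B(P_1)$.*

Write $P_1=F(X)$ and $T=T(X)$. A decomposition of $X$ into $\theta$ one-dimensional objects gives a $\mathbb Z^\theta$-grading on $T$. By (14), $P=F(T)/I$ for a biideal $I$ that is graded by total degree and lies in degrees at least two.

For a subspace $L$ of $T$ or $T\otimes T$, let $\operatorname{in}L$ be the span of the lexicographically highest $\mathbb Z^\theta$-homogeneous components of its elements. If $L$ is graded by total degree, then $L$ and $\operatorname{in}L$ have the same dimension in each total degree. Moreover
$$\operatorname{in}(I\otimes T+T\otimes I)=\operatorname{in}I\otimes T+T\otimes\operatorname{in}I,$$
because the right side is contained in the left and their dimensions agree in each total degree. The product and coproduct of $F(T)$ preserve multidegrees. Hence $\operatorname{in}I$ is a biideal of $F(T)$.

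On each pair of multihomogeneous components, the operations of $F(T)$ and $T$ differ by a nonzero scalar. So $\operatorname{in}I$ is also a biideal of $T$, and $T/\operatorname{in}I$ is a finite-dimensional pre-Nichols algebra. By Theorem B and (14),
$$\dim P=\dim T/\operatorname{in}I=\dim\mathcal B(X)=\dim\mathcal B(P_1).$$
The surjection $P\to\mathcal B(P_1)$ is therefore an isomorphism.

With $F$ the identity, this argument works over any finite abelian group. By duality, it gives Angiono's theorem in its usual form for pointed Hopf algebras.

### Step 4. Conclusion

**Part 1.** By Step 2, $V$ is admissible. By (14), $\mathcal B(V)^J$ descends to the finite-dimensional Nichols algebra $\mathcal B(F(V))$. Its degree-one part has dimension two, and the degrees of that part generate $\Gamma$. Now apply (F3).

The structure constants of the bosonization depend only on images in $\Gamma$. So $\mathbb M(V,G)$ is also the quotient of $\mathcal B(V)^J\#kG$ by $(g_1^m-1,\,g_2^n-1)$, as in [HLYY].

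**Part 2.** Write $\mathbb M=R\#k\Gamma$ by (F3). The degrees occurring in $R_1$ form a generating set of at most two elements, stable under conjugation. Conjugation by either element fixes that element, hence also the other. So $\Gamma$ is abelian, and $\Gamma\cong\mathbb Z_m\times\mathbb Z_n$ with $m\mid n$. Normalize the associator by (F5), and choose $e$ as in the statement.

By (F1), the dual $R^*$ is generated in degree one. By Step 3, it is a Nichols algebra. Dualizing again gives $R=\mathcal B(R_1)$.

By Step 1, $R_1=F(V)$ for an admissible $V$ whose degrees $h_i=(u_i,v_i)$ are any chosen lifts of the two degrees of $R_1$. We choose them to generate $G$. It suffices to generate $G/G^p$ for each prime $p$. This group equals $\Gamma/\Gamma^p$ unless $p\mid e$ and $p\nmid m$. For these remaining primes we have $p\mid n$, so $(v_1,v_2)\not\equiv(0,0)\pmod p$. By the Chinese remainder theorem, we can change $u_1,u_2$ by multiples of $m$ so that $u_1v_2-u_2v_1\not\equiv0\pmod p$ for all of them.

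By (14), $\dim\mathcal B(V)=\dim R<\infty$. By Step 2, $V$ is of Majid type, with the given parameters $(a,b,d)$. Hence
$$\mathbb M\cong\mathcal B(F(V))\#k\Gamma=\mathbb M(V,G).$$

**Part 3.** If a twist of $\mathbb M(V,G)$ has trivial associator, restriction to the group-likes shows that $\Phi$ is a coboundary. Conversely, suppose $\Phi=\mathrm df$ with $f$ normalized. Extend $f^{-1}$ by zero in positive degrees and twist by it. The result is a pointed bialgebra whose group-likes form a group, hence a Hopf algebra. By (F5), $\Phi$ is a coboundary exactly when $(a,\ b\bmod m,\ d)=(0,0,0)$. ∎

## 7. Why the correction is needed

Step 2 shows that descent determines $b$ modulo $n$, so $b$ cannot in general be reduced modulo $m$ inside $J$. The following example shows that $e=m$ does not always suffice.

Take $m=2$ and $n=e=4$, with $h_i=g_i$ and
$$(x_{11},x_{12},x_{21},x_{22})=(4,1,0,8).$$
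The braiding matrix has $q_{11}=q_{22}=-1$ and $q_{12}q_{21}=\zeta_8$. Its Nichols algebra is the well-known finite-dimensional one of type $\mathfrak{sl}(2|1)$; see [H2]. The datum is of Majid type, with $(a,b,d)=(0,1,0)$.

In the resulting Majid algebra over $\mathbb Z_2\times\mathbb Z_4$, the object $R_1$ is a sum of two lines of different degrees. One degree has order two, and the double braiding between the lines is $\zeta_8$. These properties are invariant under isomorphisms and cochain twists.

Now take any datum of Majid type with $m=e=2$ and $n=4$ in which one degree, say $h_1$, has image of order two in $\Gamma$. Then $v_1$ is even, and (1) gives
$$(q_{12}q_{21})^4=\zeta_4^{\,x_{21}v_2+x_{22}v_1}=\zeta_4^{\,2x_{22}v_1}=1.$$
So the example does not arise from $G=\mathbb Z_{m^2}\times\mathbb Z_{n^2}$.
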